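# Exact thresholds for critical focusing Gibbs measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical coupling of the $\Phi^3_3$ measure and of the focusing Coulomb–Hartree measure on $\mathbb T^3$. It is given explicitly by the mass of a ground state on $\mathbb R^3$. The grand-canonical measures exist if and only if the coupling is at most critical. With a mass cutoff, a second explicit threshold appears at the critical coupling. The same method shows that the mass-critical fractional NLS measure on $\mathbb T^d$ is normalizable at the ground-state mass, for all $d\ge1$ and $s>d/2$.

## 1. Introduction

### 1.1. Known results

The study of focusing Gibbs measures, begun by Lebowitz, Rose and Speer [LRS], has produced two kinds of critical models.

*Mass-critical models.* For the quintic NLS on the circle, the measure with an $L^2$ cutoff is normalizable if and only if the cutoff is at most the norm of the ground state [LRS, B94, OST]. The endpoint is the main theorem of Oh, Sosoe and Tolomeo [OST]. Its proof uses coordinates near the soliton manifold and a spectral analysis. Xian [X] treated the endpoint for radial functions on the disc, and Zhang, Zhao and Zong [ZZZ] found exact tail asymptotics on the circle. Liang and Wang [LW] located the threshold for fractional dispersion $s>d/2$ on $\mathbb T^d$, and left the endpoint open [LW, Remark 1.4].

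*Singular models.* Following Bourgain [B97], Oh, Okamoto and Tolomeo showed that two renormalized models on $\mathbb T^3$ are critical: the Hartree model with potential $(1-\Delta)^{-1}$ [OOT1] and the $\Phi^3_3$ model [OOT2]. Each exists for sufficiently small coupling and fails to exist for sufficiently large coupling. Nikov [N] proved a fractional analogue. In two dimensions, Barashkov, Seong and Sosoe [BSS] identified the critical chemical potential of $\Phi^3_2$.

For the three-dimensional models, [OST, §1.2] asks whether there is a threshold coupling and what happens at it, and describes the problem as "out of reach at this point". We answer this question and that of [LW].

### 1.2. The three-dimensional models

On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, **and also on $\mathbb R^3$**, let $dx$ be Lebesgue measure divided by $(2\pi)^3$. Let $\mu$ be the real Gaussian free field, with $\mathbb E|\hat u(n)|^2=\langle n\rangle^{-2}=(1+|n|^2)^{-1}$. Let $u_N$ be the Fourier projection of $u$ to the ball, or to the cube, of radius $N$. Put $c_N=\mathbb E u_N(x)^2$ and $M_N=\|u_N\|_2^2-c_N$. For $\sigma>0$ define

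$$
\begin{aligned}
&\text{cubic model:}&& I_N=\tfrac\sigma3\textstyle\int(u_N^3-3c_Nu_N)\,dx, &&\alpha_N=\tfrac12\mathbb E I_N^2,\\
&\text{Hartree model:}&& I_N=\tfrac\sigma4\|u_N^2-c_N\|_{H^{-1}}^2, &&\alpha_N=\mathbb E I_N .
\end{aligned}
$$

We consider both ensembles of [OOT1, OOT2]:

- the *tamed* (grand-canonical) ensemble, $F_0(m)=e^{-A|m|^3}$ with $A>0$, for which we set $K=0$;
- the *cutoff* ensemble, $F_0(m)=\mathbf 1_{|m|\le K}$ with $K>0$, for which we set $A=\infty$.

The truncated probability measures are
$$d\rho_N=Z_N^{-1}e^{I_N-\alpha_N}F_0(M_N)\,d\mu .$$

Let $Q$ be the positive radial ground state on $\mathbb R^3$ of
$$-\Delta Q+Q=Q^2\quad\text{(cubic)},\qquad -\Delta Q+Q=\big((-\Delta)^{-1}Q^2\big)Q\quad\text{(Hartree)}.$$
Define
$$\theta=2\pi^2+\frac1{\sqrt{6A}},\qquad K_0=2\pi^2-\pi\sum_{n\in\mathbb Z^3\setminus0}\frac{e^{-2\pi|n|}}{|n|}\approx19.70,$$
and
$$
\begin{aligned}
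&\text{cubic:}&&\sigma_*=\|Q\|_2/\sqrt\theta, &&K_*=K_0,\\
&\text{Hartree:}&&\sigma_*=\|Q\|_2^2/\theta, &&K_*=K_0+\pi^2(K_0+1)\|Q\|_2^2 .
\end{aligned}
$$
Write $\mathcal C^{-\gamma}=B^{-\gamma}_{\infty,\infty}(\mathbb T^3)$.

**Theorem 1.** *In both models and both ensembles the following hold.*

**(a)** *Suppose $\sigma<\sigma_*$, or $\sigma=\sigma_*$ and $K<K_*$. Then $Z_N$ has a limit in $(0,\infty)$, and $\rho_N$ converges weakly on $\mathcal C^{-\gamma}$, for every $\gamma>\frac12$, to a probability measure $\rho$. In the cubic model $\rho\perp\mu$. In the Hartree model $\rho\ll\mu$, and the convergence holds in total variation.*

**(b)** *If $\sigma>\sigma_*$, then $\log Z_N\asymp N^3$, and $\rho_N(\|u_N\|_\infty\ge cN^2)\to1$ for some $c>0$. No subsequence of $\rho_N$ converges weakly on $\mathcal C^{-\gamma}$, $\frac12<\gamma<2$.*

**(c)** *If $\sigma=\sigma_*$ and $K>K_*$, then $\log Z_N\ge cN$ for some $c>0$ and all large $N$.*

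In particular, **the tamed measures exist if and only if $\sigma\le\sigma_*$.** In the cutoff ensemble we leave one point undecided, namely $(\sigma,K)=(\sigma_*,K_*)$.

### 1.3. The mass-critical models

Here and in §2, $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and we use ordinary Lebesgue measure. Let $s>d/2$, $p=2+4s/d$ and $D=\sqrt{-\Delta}$. Functions are real ($k=1$) or complex ($k=2$).

Let $\mu_s$ be the Gaussian measure whose Cameron–Martin norm is either $\|D^su\|_2$ on mean-zero functions, or $\|(1-\Delta)^{s/2}u\|_2$. Let $K_c$ be the largest constant such that
$$\tfrac1p\|f\|_p^p\le\tfrac12\big(\|f\|_2/K_c\big)^{p-2}\|D^sf\|_2^2\qquad\text{for all }f\in H^s(\mathbb R^d).\tag{1}$$
This is the $L^2$ norm of the ground state in [LW].

**Theorem 2.** *Put $c_*=\frac k2(2\pi)^{-d}\int_{\mathbb R^d}\log(1+|\xi|^{-2s})\,d\xi$. As $R\to\infty$,*
$$\log\mu_s\Big(\|u\|_2\le K_c,\ \tfrac1p\|u\|_p^p\ge R\Big)\le-R-(c_*+o(1))\Big(\frac{(p-2)R}{K_c^2}\Big)^{d/2s}.$$
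*Consequently $\mathbb E_{\mu_s}\big[e^{\frac1p\|u\|_p^p}\mathbf 1_{\|u\|_2\le K_c}\big]<\infty$.*

Together with [LW], this settles normalizability for all $d\ge 1$, $s>d/2$, all powers above $2$ and all cutoffs. The proof needs neither uniqueness nor nondegeneracy of ground states. For $d=s=1$ it gives a short proof of the endpoint theorem of [OST], and the constant agrees with the exact one in [ZZZ, Theorem 1.9].

### 1.4. Method

To estimate the probability that the interaction is large, we tilt the Gaussian measure by a chemical potential adapted to its size. We then prove a tail bound with the sharp constant for the tilted measure.

In three dimensions, a chemical potential $\lambda^2$ lowers the Wick mass of the field by about $2\pi^2\lambda$. The taming admits a further mass $\lambda/\sqrt{6A}$. The threshold is reached when the total, $\theta\lambda$, equals the mass of the soliton of frequency $\lambda^2$. At the threshold all terms of order $\lambda^3$ in the exponent cancel, so we keep our errors below $\lambda^2$.

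Several ingredients are borrowed. Bounding tails of Gaussian polynomials by isoperimetry goes back to Borell; see [Le]. Paying for a soliton by suppressing the Gaussian field is the idea of the non-normalizability proofs in [OOT1, OOT2], inspired by [TW]. The reference measure in §5 is a discrete analogue of the drift measure of Barashkov and Gubinelli [BG].

## 2. Proof of Theorem 2

**Lemma 3.** *Let $u$ be a centred Gaussian Fourier series on $\mathbb T^d$ with Cameron–Martin norm $\|\cdot\|_H$. Suppose $\|f\|_p^2\le\Sigma\|f\|_H^2$ and $\mathbb E|u(x)|^2\le v$. Put $n=1+(p-1)v/\Sigma$. Then*
$$\mathbb P(\|u\|_p^2\ge\Sigma y)\le y^{n/2}e^{-(y-1)/2}\qquad(y\ge1).$$

*Proof.* First let $u=\sum g_if_i$ be a finite sum, with $f_i$ orthonormal in $H$ and $g_i$ independent real standard Gaussians. The norm $\Phi(g)=\|u\|_p$ satisfies $|\nabla\Phi|^2\le\Sigma$. Also
$$\Delta\Phi^p\le p(p-1)v\int|u|^{p-2}\le p(p-1)v\,\Phi^{p-2},$$
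so $\Phi\Delta\Phi\le(p-1)v$. For integers $j\ge1$, Euler's identity and Gaussian integration by parts give
$$2j\,\mathbb E\Phi^{2j}=\mathbb E\,\Delta\Phi^{2j}\le2j\big((p-1)v+(2j-1)\Sigma\big)\mathbb E\Phi^{2j-2}.$$
Hence $\mathbb E(\Phi^2/\Sigma)^j\le n(n+2)\cdots(n+2j-2)$, and therefore
$$\mathbb Ee^{t\Phi^2/2\Sigma}\le(1-t)^{-n/2}\qquad(0\le t<1).$$
By Fatou's lemma this holds for infinite sums too. Apply Markov's inequality with $t=1-1/y$. ∎

For $\lambda\ge1$, define $r>0$ by $(\frac12-\frac1p)r^2=\frac12\lambda^{2s}K_c^2$.

**Lemma 4.** *Let $0<b<2s$. For all $f\in H^s(\mathbb T^d)$,*
$$\|f\|_p^2\le(1+C\lambda^{-b})\,r^{4/p-2}\big(\|D^sf\|_2^2+\lambda^{2s}\|f\|_2^2\big).$$

*Proof.* On $\mathbb R^d$ the inequality holds with $C=0$, by (1) and the weighted arithmetic–geometric mean inequality. Let $\Sigma_\infty$ be the value of $r^{4/p-2}$ at $\lambda=1$. Let $\Sigma$ be the best constant in
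$$\|f\|_p^2\le\Sigma\big(\|D^sf\|_2^2+\|f\|_2^2\big)\quad\text{on }\mathbb R^d/\lambda\mathbb Z^d.$$
By scaling, we must show $\Sigma\le\Sigma_\infty+C\lambda^{-b}$. We may assume $\Sigma\ge\Sigma_\infty$.

Let $G$ be the kernel of $(1+D^{2s})^{-1}$ on $\mathbb R^d$. It is bounded because $2s>d$. Its symbol $m$ satisfies $|\partial^\alpha(m-1)|\lesssim|\xi|^{2s-|\alpha|}$, so a dyadic decomposition gives $|G(x)|\lesssim|x|^{-d-2s}$. Thus $(1+|x|)^bG\in L^1$.

By compactness there is an optimizer $f$ for $\Sigma$ with $\|f\|_p=1$. It satisfies
$$\Sigma f=G*g,\qquad g=|f|^{p-2}f.$$
It is bounded in $H^s$, hence bounded and Hölder continuous, uniformly in $\lambda$. Fix a small $\delta>0$. The periodic set $E=\{|f|\ge\delta\}$ is nonempty, since $1\le\|f\|_\infty^{p-2}\|f\|_2^2$. Modulo periods it is covered by $J$ unit balls, with $J$ independent of $\lambda$, since $\|f\|_2\lesssim1$.

Put $w(x)=(1+\operatorname{dist}(x,E))^b$, so that $w(x)\le(1+|x-y|)^bw(y)$. Young's inequality gives
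$$\|wf\|_2\le C\|wg\|_2\le C+C\delta^{p-2}\|wf\|_2,$$
with $C$ independent of $\delta$. For small $\delta$ we conclude that $\|wg\|_2\lesssim1$.

By the pigeonhole principle in each coordinate, there is a fundamental cube $P$ with $w\gtrsim\lambda^b$ on $\partial P$. If $x\in P$ and $y\notin P$, the segment $[x,y]$ meets $\partial P$, so $\lambda^b\lesssim(1+|x-y|)^bw(x)$. Therefore
$$\Sigma=\int_P\bar g\,(G*g)\le\big\langle g\mathbf 1_P,G*(g\mathbf 1_P)\big\rangle+C\lambda^{-b}\|wg\|_2\|g\|_2 .$$
By the dual form of the inequality on $\mathbb R^d$, the first term is at most $\Sigma_\infty\|g\|_{p'}^2=\Sigma_\infty$. ∎

*Proof of Theorem 2.* Choose $\lambda$ so that $R=r^2/p$, that is, $\lambda^{2s}=(p-2)R/K_c^2$. Define a Gaussian probability measure $\tilde\mu$ by
$$e^{-\lambda^{2s}\|u\|_2^2/2}\,d\mu_s=e^{\Gamma}\,d\tilde\mu.$$
If $a(n)\sim|2\pi n|^{2s}$ is the inverse covariance of $\mu_s$, then by Riemann sums
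$$\Gamma\le-\frac k2\sum_{n\ne0}\log\Big(1+\frac{\lambda^{2s}}{a(n)}\Big)\le-(c_*+o(1))\lambda^d .$$

Fix $b\in(2s-d,2s)$. Since $a(n)\ge|2\pi n|^{2s}$, Lemma 4 lets us apply Lemma 3 to $\tilde\mu$ with
$$\Sigma=(1+C\lambda^{-b})r^{4/p-2}\asymp\lambda^{d-2s-2d/p},\qquad v\lesssim\lambda^{d-2s}.$$
Then $n\lesssim\lambda^{2d/p}$, and
$$\log\tilde\mu\big(\|u\|_p^2\ge r^{4/p}\big)\le-\tfrac12r^2+O\big(\lambda^{2s-b}+\lambda^{2d/p}\log\lambda\big)=-\tfrac12r^2+o(\lambda^d).$$
The logarithm in the theorem is therefore at most
$$\tfrac12\lambda^{2s}K_c^2+\Gamma-\tfrac12r^2+o(\lambda^d)\le-R-(c_*+o(1))\lambda^d.$$
Summing over integer $R$ gives normalizability. ∎

## 3. Three dimensions: preliminaries

We return to the notation of §1.2. Set $(p,\beta)=(3,0)$ in the cubic model and $(p,\beta)=(4,\sigma/4)$ in the Hartree model. Constants may depend on $\sigma,A,K$ and on fixed exponents, but not on $\lambda$ or the truncation.

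We use three standard Gaussian facts.

- **(G1)** If a set has standard Gaussian measure at least $\frac12$, the points at distance at least $t>0$ from it have measure at most $e^{-t^2/2}$ (isoperimetry; see [Le]).
- **(G2)** A Gaussian polynomial $X$ of degree at most $4$ satisfies $\mathbb P(|X|>t\|X\|_{L^2})\le Ce^{-c\sqrt t}$ (hypercontractivity).
- **(G3)** A centred Gaussian trigonometric polynomial $f$ of degree at most $N$, with pointwise variance at most $1$, satisfies $\mathbb P(\|f\|_\infty>t)\le CN^3e^{-ct^2}$ (Bernstein's inequality and a union bound).

We also use the elementary bounds
$$\sum_k\langle k\rangle^{-2}\langle n-k\rangle^{-2}\lesssim\langle n\rangle^{-1},\qquad\sum_{|k|,|l|\le N}\langle k\rangle^{-2}\langle l\rangle^{-2}\langle k+l\rangle^{-2}\lesssim\log N.\tag{2}$$
In particular $0\le\alpha_N\lesssim\log N$.

Let $\Lambda\ni0$ be a finite symmetric subset of $\mathbb Z^3$. Let $E_\Lambda$ be the space of real functions with spectrum in $\Lambda$, and put
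$$c_\Lambda=\sum_{n\in\Lambda}\langle n\rangle^{-2},\qquad M(u)=\|u\|_2^2-c_\Lambda,\qquad\mathcal N(f)=\big\|f-\textstyle\int f\big\|_{H^{-1}}.$$
Define
$$
\begin{aligned}
&\text{cubic:}&&\mathcal V(h)=\tfrac\sigma3\textstyle\int h^3, &&V(u)=\mathcal V(u)-\sigma c_\Lambda\textstyle\int u,\\
&\text{Hartree:}&&\mathcal V(h)=\beta\,\mathcal N(h^2)^2, &&V(u)=\mathcal V(u).
\end{aligned}
$$
The interaction is $I=V+\beta M^2$. Thus $e^IF_0(M)=e^VF(M)$, where
$$F(m)=e^{\beta m^2}F_0(m)\le Ce^{-c|m|^3}.$$

### 3.1. Tilting

For $\lambda\ge1$ put $\omega=\lambda^2-1$ and $\|h\|_\lambda^2=\|\nabla h\|_2^2+\lambda^2\|h\|_2^2$. Let $\mu_\lambda$ be the standard Gaussian measure of $(E_\Lambda,\|\cdot\|_\lambda)$. For $\lambda=1$ it is the projection of $\mu$. We have
$$e^{-\omega M/2}\,d\mu_1=e^{\Gamma_\Lambda(\lambda)}\,d\mu_\lambda,\qquad\Gamma_\Lambda(\lambda)=\int_1^\lambda t\,\delta_\Lambda(t)\,dt,\tag{3}$$
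where
$$\delta_\Lambda(\lambda)=-\mathbb E_{\mu_\lambda}M=\sum_{n\in\Lambda}\Big(\frac1{1+|n|^2}-\frac1{\lambda^2+|n|^2}\Big).$$

Poisson summation gives
$$\sum_n\frac{e^{in\cdot x}}{\lambda^2+|n|^2}=2\pi^2\sum_n\frac{e^{-\lambda|x+2\pi n|}}{|x+2\pi n|}.$$
Consequently
$$\delta_{\mathbb Z^3}=2\pi^2\lambda-K_0+O(e^{-\lambda}),\qquad\Gamma_{\mathbb Z^3}=\tfrac{2\pi^2}3\lambda^3-\tfrac{K_0}2\lambda^2+O(1),\tag{4}$$
$$\sum_{n\ne0}\langle n\rangle^{-2}e^{in\cdot x}=\frac{2\pi^2}{|x|}-(K_0+1)+O(|x|)\qquad(|x|\le2).\tag{5}$$
Always $\delta_\Lambda\le\delta_{\mathbb Z^3}$ and $\Gamma_\Lambda\le\Gamma_{\mathbb Z^3}$. For the ball or cube of radius $N$, the differences are $O(\lambda^2/N)$ and $O(\lambda^4/N)$ respectively.

Put $\tau=(6A)^{-1/2}$. In both ensembles,
$$\Psi(\lambda):=\max_m\big(\tfrac\omega2m+\log F(m)\big)=\tfrac\tau3\lambda^3+\big(\tfrac K2+\beta\tau^2\big)\lambda^2+O(\lambda).\tag{6}$$
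The maximum is attained at a point $m_\lambda=\tau\lambda+O(1)$. In the cutoff ensemble $m_\lambda=K$.

### 3.2. Solitons

On $\mathbb R^3$, let $\mathcal V_0(f)$ be $\frac\sigma3\int f^3$ in the cubic model and $\beta\iint\frac{2\pi^2}{|x-y|}f(x)^2f(y)^2$ in the Hartree model. The ground state $Q$ is a Schwartz function and maximizes
$$\mathcal V_0(f)\big/\big(\|\nabla f\|_2^{3-p/2}\|f\|_2^{3p/2-3}\big)\tag{7}$$
over $H^1(\mathbb R^3)$; see Weinstein [W] and Lieb [Li].

Put $Q_\lambda=\sigma^{-1/(p-2)}\lambda^2Q(\lambda\,\cdot)$ and $q=\sigma^{-2/(p-2)}\|Q\|_2^2$. Scaling and the Pohozaev identities give
$$\|Q_\lambda\|_2^2=q\lambda,\qquad\|Q_\lambda\|_\lambda^2=p\mathcal V_0(Q_\lambda)=\frac{2p}{p-2}\cdot\frac{q\lambda^3}3,\qquad\mathcal V_0(Q_\lambda)-\tfrac12\|\nabla Q_\lambda\|_2^2=\frac{q\lambda^3}6.\tag{8}$$

Define
$$\kappa(x)=\tfrac12(K-K_0)+\beta\tau^2-\beta(K_0+1)x^2.$$
The hypotheses of Theorem 1 then read:

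- **(a)** $\theta<q$, or $\theta=q$ and $\kappa(\theta)<0$;
- **(b)** $\theta>q$;
- **(c)** $\theta=q$ and $\kappa(\theta)>0$.

In the tamed ensemble $\kappa(\theta)<0$ always holds, since $K=0$ and $\tau<\theta$.

**Lemma 5.** *There is $C_0$ with the following property. For large $\lambda$, define $r=r(\lambda)\asymp\lambda^{3/2}$ by*
$$\big(\tfrac12-\tfrac1p\big)r^2=\tfrac q3\lambda^3+\beta(K_0+1)q^2\lambda^2-C_0\lambda^{5/3}.\tag{9}$$
*Then $|\mathcal V(h)|\le\frac{r^2}p(\|h\|_\lambda/r)^p$ for all $h\in H^1(\mathbb T^3)$.*

*Proof.* Put $r_0=\|Q_\lambda\|_\lambda$. Let $f$ be supported in a ball of radius $\lambda^{-1/3}$, with $\|f\|_\lambda=r_0$, and put $y=\lambda^2\|f\|_2^2/r_0^2$.

The function $(1-y)^{3/2-p/4}y^{3p/4-3/2}$ has a unique, nondegenerate maximum at $y_*=\frac32-\frac3p$. By (8), this is the value of $y$ for $Q_\lambda$. Since $Q_\lambda$ maximizes (7),
$$\mathcal V_0(f)\le r_0^2/p-c\lambda^3(y-y_*)^2.$$
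By (5) and $\|f\|_2^2=q\lambda y/y_*$,
$$\mathcal V(f)\le\mathcal V_0(f)-\beta(K_0+1)q^2\lambda^2(y/y_*)^2+C\lambda^{5/3}\le r_0^2/p-B,$$
where $B=\beta(K_0+1)q^2\lambda^2-C'\lambda^{5/3}$.

For general $h$ we may assume $h\ge0$. Take smooth $\chi_i\ge0$, supported in such balls, with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\lesssim\lambda^{2/3}$. Then
$$\sum_i\|\chi_ih\|_\lambda^2=\|h\|_\lambda^2+\int h^2\sum_i|\nabla\chi_i|^2\le(1+C\lambda^{-4/3})\|h\|_\lambda^2.$$
Since $\mathcal V(h)^{2/p}$ is a seminorm of $h^2$, it is at most $\sum_i\mathcal V(\chi_ih)^{2/p}$. After increasing $C'$ we obtain
$$\mathcal V(h)\le(r_0^2/p-B)(\|h\|_\lambda/r_0)^p.$$
This is the asserted inequality for a radius $r$ with $(\frac12-\frac1p)r^2=\frac q3\lambda^3+B+O(\lambda)$. Decreasing $r$ preserves it. ∎

## 4. The large-field estimate

**Lemma 6.** *Fix $L$. If $\lambda$ is large and $\Lambda\subset\{|n|\le\lambda^L\}$, then*
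$$\mu_\lambda\big(V\ge r^2/p\big)\le\exp\big(-\tfrac12r^2+C\lambda^{7/4}\log\lambda\big).$$

*Proof.* Write $\ell=\log\lambda$. For $\phi$ with law $\mu_\lambda$, put $\zeta=(\lambda^2-\Delta)^{-1}\phi$ and $c'=\mathbb E\phi(x)^2=c_\Lambda-\delta_\Lambda$. Let $\mathcal G$ be the set of $\phi\in E_\Lambda$ satisfying
$$\lambda\|\zeta\|_\infty+\|\nabla\zeta\|_\infty\le C\lambda^{-1/2}\ell^{1/2},$$
$$\|\phi^2-c'\|_{H^{-1}}+\Big|\int(\phi^3-3c'\phi)\Big|+\lambda\Big|\int\phi\Big|\le C\ell^{1/2}.$$
The fields $\lambda\zeta$ and $\nabla\zeta$ have pointwise variance $O(1/\lambda)$. By (2), the terms on the second line have second moments $O(\ell)$. So (G3) and Chebyshev's inequality give $\mu_\lambda(\mathcal G)\ge0.9$ for large $C$.

For $\phi\in\mathcal G$, the identity $\int\phi fg=\langle\zeta,fg\rangle_\lambda$ gives
$$\Big|\int\phi fg\Big|\lesssim\lambda^{-1/2}\ell^{1/2}\big(\|f\|_\lambda\|g\|_2+\|f\|_2\|g\|_\lambda\big).\tag{10}$$

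Suppose $\phi\in\mathcal G$, $h\in E_\Lambda$, $\|h\|_\lambda\le r$ and $V(\phi+h)\ge r^2/p$. We claim that
$$V(\phi+h)\le\tfrac{r^2}p(\|h\|_\lambda/r)^p+C\lambda^{7/4}\ell.\tag{11}$$
This forces $\|h\|_\lambda^2\ge r^2-C\lambda^{7/4}\ell$, so the lemma follows from (G1). In proving (11) we use $\|h\|_2\lesssim\lambda^{1/2}$.

*Cubic model.* Expanding,
$$V(\phi+h)=\mathcal V(h)+\sigma\int\phi h^2+\sigma\int(\phi^2-c')h+\frac\sigma3\int(\phi^3-3c'\phi)-\sigma\delta_\Lambda\int(\phi+h).$$
By (10) and $\delta_\Lambda\lesssim\lambda$,
$$V(\phi+h)=\mathcal V(h)+O(\lambda^{3/2}\ell^{1/2})\quad\text{whenever }\phi\in\mathcal G,\ \|h\|_\lambda\lesssim\lambda^{3/2}.\tag{12}$$
Lemma 5 now gives (11).

*Hartree model.* Lemma 5 says that $\mathcal N(f^2)\le z\|f\|_\lambda^2$, where $z=(\sqrt\sigma\,r)^{-1}\asymp\lambda^{-3/2}$. Put $w=h^2+2\phi h$. Then
$$\mathcal N((\phi+h)^2)=\mathcal N(w)+O(\ell^{1/2}),$$
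so $\mathcal N(w)\gtrsim\lambda^{3/2}$. Define
$$\psi=(1-\Delta)^{-1}\big(w-\textstyle\int w\big)\big/\mathcal N(w).$$
Then $\int\psi=0$, $\|\psi\|_{H^1}=1$ and $\int\psi w=\mathcal N(w)$.

We have $\|h^2\|_{H^{-2}}\lesssim\|h\|_2^2\lesssim\lambda$, and (10) gives $\|\phi h\|_{H^{-1}}\lesssim\lambda\ell^{1/2}$. Hence
$$\|\psi\|_2\lesssim\lambda^{-1/2}\ell^{1/2},\qquad\|\psi\|_4^2\le\|\psi\|_2^{1/2}\|\psi\|_6^{3/2}\lesssim\lambda^{-1/4}\ell^{1/4}.$$

Put $\eta=\zeta\psi/z$. Then $|\eta|\lesssim\ell^{1/2}|\psi|$ and $\|\eta\|_\lambda\lesssim\lambda^{1/2}\ell$. Moreover,
$$\int\phi\psi h-z\langle\eta,h\rangle_\lambda=\int(h\nabla\zeta-\zeta\nabla h)\cdot\nabla\psi=O(\ell^{1/2}).$$
For every $f\in H^1$ we have $|\int\psi f^2|\le z\|f\|_\lambda^2$. Using this for $f=h-\eta$ and for $f=\eta$,
$$
\begin{aligned}
\mathcal N(w)&=\int\psi h^2+2z\langle\eta,h\rangle_\lambda+O(\ell^{1/2})\\
&\le z\|h\|_\lambda^2+2z\|\eta\|_\lambda^2+2\int\psi\eta h+O(\ell^{1/2})\\
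&\le z\|h\|_\lambda^2+C\lambda^{1/4}\ell .
\end{aligned}
$$
The last step uses $|\int\psi\eta h|\lesssim\ell^{1/2}\|\psi\|_4^2\|h\|_2$. Squaring gives (11). ∎

Put $F^\varepsilon(m)=\sup_{|m'-m|\le\varepsilon}F(m')$.

**Proposition 7.** *Under hypothesis (a) there are $\varepsilon,c>0$ such that the following holds. For every $L$, all $R\ge R_0(L)$ and all $\Lambda\subset\{|n|\le R^L\}$,*
$$\mathbb E_{\mu_1}\big[e^VF^\varepsilon(M);\,V\ge R\big]\le e^{-cR^{2/3}}.$$

*Proof.* Choose $\lambda\asymp R^{1/3}$ with $R=r(\lambda)^2/p$. By (6), $F^\varepsilon(m)\le e^{\Psi+\varepsilon\omega/2-\omega m/2}$. Combining (3), Lemma 6, (4), (6) and (9),
$$
\begin{aligned}
R+\log\mathbb E_{\mu_1}[F^\varepsilon(M);V\ge R]&\le\Psi+\Gamma_{\mathbb Z^3}-\big(\tfrac12-\tfrac1p\big)r^2+\tfrac\varepsilon2\lambda^2+o(\lambda^2)\\
&=\frac{\theta-q}3\lambda^3+\Big(\kappa(q)+\frac\varepsilon2+o(1)\Big)\lambda^2 .
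\end{aligned}
$$
Under (a), this is at most $-c\lambda^2$ for small $\varepsilon$ and large $\lambda$. Sum over the levels $R,R+1,R+2,\dots$ and decrease $c$. ∎

## 5. Proof of Theorem 1(a)

Proposition 7 applies when the truncation is polynomial in $R$. We reduce to that case by locating the last frequency at which the field behaves atypically.

List the pairs $\pm n_1,\pm n_2,\dots$ of nonzero frequencies in nondecreasing order of the norm that defines the truncation. Then $|n_j|\asymp j^{1/3}$. Let $\Lambda_j=\{0,\pm n_1,\dots,\pm n_j\}$, and let $\mathcal F_j$ be generated by the corresponding Fourier coefficients. Put $a=\hat u(0)$.

In this section a subscript $j$ refers to $\Lambda_j$, and $\mathbb E=\mathbb E_\mu$. The original truncations form a subsequence of these.

**Lemma 8.** *There is an adapted decomposition $V_j-\alpha_j=U_j-S_j+T_j$ with these properties.*

1. *For every real $t$, $e^{tU_j-t^2S_j}$ is a martingale of mean one that does not depend on $a$.*
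2. *$0\le S_j-S_{j-1}\lesssim|n_j|^{-2}\|u_{j-1}\|_2^4$, and $\mathbb EU_j^2=2\mathbb ES_j\lesssim\log(2j)$.*
3. *The vector $X_j=(T_j,M_j,S_j-\mathbb ES_j)$ is a polynomial of degree at most $4$, and $\|X_j-X_i\|_{L^2(\mu)}\lesssim j^{-1/12}$ for $j/2\le i\le j$.*

*In the Hartree model $U_j=S_j=0$. In the cubic model $\mathbb ES_j\to\infty$.*

*Proof.* Let $j/2\le i\le j$ and write $N=|n_j|$. Direct computation gives $\|M_j-M_i\|_{L^2}\lesssim N^{-1/2}$.

*Hartree model.* Here $T_j=V_j-\mathbb EV_j-\beta\mathbb EM_j^2$, and
$$V_j=\beta\sum_{\substack{k_1,\dots,k_4\in\Lambda_j\\k_1+k_2=-k_3-k_4\ne0}}\langle k_1+k_2\rangle^{-2}\,\hat u(k_1)\hat u(k_2)\hat u(k_3)\hat u(k_4).$$
Every term of $V_j-V_i$ contains a frequency of size $\gtrsim N$. By Cauchy–Schwarz,
$$\sum_{|k|\gtrsim N}\langle k\rangle^{-2}\langle n-k\rangle^{-2}\lesssim N^{-1/2}\quad\text{uniformly in }n.$$
So the fourth-chaos part of $V_j-V_i$ has variance $\lesssim N^{-1/2}\sum_n\langle n\rangle^{-4}\lesssim N^{-1/2}$.

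The second-chaos part of $V_j$ is
$$4\beta\sum_{k\in\Lambda_j}e_j(k)\big(|\hat u(k)|^2-\langle k\rangle^{-2}\big),\qquad e_j(k)=\sum_{l\in\Lambda_j\setminus\{-k\}}\langle k+l\rangle^{-2}\langle l\rangle^{-2}.$$
Since $e_j\lesssim1$ and $e_j-e_i\lesssim N^{-1/2}$, its increment is $O(N^{-1/2})$ in $L^2$. The increment of $\mathbb EM_j^2$ is $O(N^{-1})$. Thus $\|T_j-T_i\|_{L^2}\lesssim N^{-1/4}\asymp j^{-1/12}$.

*Cubic model.* We have $V_j=U_j+Y_j$, where
$$U_j=\frac\sigma3\int(u_j-a)^3,\qquad Y_j=\sigma aM_j-\frac{2\sigma}3a^3.$$
Because $2n_j\notin\Lambda_j$,
$$U_j-U_{j-1}=2\sigma\operatorname{Re}\big(b_j\overline{\hat u(n_j)}\big),\qquad b_j=\sum_{\substack{k,l\in\Lambda_{j-1}\setminus0\\k+l=n_j}}\hat u(k)\hat u(l).$$
Given $\mathcal F_{j-1}$, this increment is a centred Gaussian of variance $2\sigma^2\langle n_j\rangle^{-2}|b_j|^2$. Property 1 follows with
$$S_j=\sigma^2\sum_{m\le j}\langle n_m\rangle^{-2}|b_m|^2.$$

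Clearly $|b_j|\le\|u_{j-1}\|_2^2$. Also $\mathbb E|b_j|^2\asymp|n_j|^{-1}$ for large $j$: the upper bound is (2), and the lower bound comes from the $k$ near $n_j/2$. This gives property 2 and $\mathbb ES_j\asymp\log j$.

Since $Y_j$ is odd in $a$, it is orthogonal to $U_j$. Hence $\alpha_j=\mathbb ES_j+\frac12\mathbb EY_j^2$, and
$$T_j=(S_j-\mathbb ES_j)+Y_j-\tfrac12\mathbb EY_j^2.$$
The last two terms have increments $O(N^{-1/2})$ in $L^2$. It remains to bound $\operatorname{Var}(S_j-S_i)$.

By Wick's theorem, any two monomials in the $\hat u(k)$ have nonnegative covariance. The coefficients of $S_j-S_i$ are nonnegative and dominated by those of $CN^{-2}$ times
$$\sum_{n\ne0}\big|\widehat{u_j^2}(n)\big|^2=\int:\!u_j^4\!:+\,4c_jM_j+2c_j^2-M_j^2 .$$
Let $G_j$ be the covariance function of $u_j$. Then $|G_j|\le c_j\lesssim N$ and $\int G_j^2\lesssim1$. The first term has variance $24\int G_j^4\lesssim N^2$, and the others also have variance $O(N^2)$. Thus $\operatorname{Var}(S_j-S_i)\lesssim N^{-2}$. ∎

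Put $\mathcal E_j=e^{U_j-S_j}$. By Kolmogorov's theorem there is a probability measure $\nu$ on sequences of Fourier coefficients with $d\nu=\mathcal E_j\,d\mu$ on each $\mathcal F_j$. Under $\nu$, the variable $a$ is a standard Gaussian independent of the other coefficients. Put $W_j=e^{T_j}F(M_j)$. Then
$$Z_j=\mathbb E_\nu W_j,\qquad d\rho_j=Z_j^{-1}W_j\,d\nu\quad\text{on }\mathcal F_j.$$

**Step 1: bad indices.** Fix $\frac12<\gamma'<\gamma$, and define
$$B_j=\Big\{\max_{j/2\le i\le j}|X_j-X_i|>j^{-1/24}\Big\}\cup\big\{\|u_j\|_\infty>|n_j|^{\gamma'}\big\}\in\mathcal F_j .$$
By Lemma 8, (G2) and (G3), there is $\vartheta>0$ with $\mu(B_j)\le C\exp(-j^{2\vartheta})$.

Let $\Omega_{i,j}=\bigcap_{i<m\le j}B_m^c$. Repeatedly halving the index gives
$$|X_j-X_i|\le Ci^{-1/24}\quad\text{on }\Omega_{i,j}.\tag{13}$$
Take $\varepsilon$ from Proposition 7. For large $i$, (13) implies
$$W_j\le W_i^*:=2e^{T_i}F^\varepsilon(M_i)\quad\text{on }\Omega_{i,j}.\tag{14}$$

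Now $\mathcal E_iW_i^*\le2e^{V_i}F^\varepsilon(M_i)$, and $F^\varepsilon$ is bounded. Split according to whether $V_i<i^\vartheta$, and apply Proposition 7 with $R=i^\vartheta$. For large $i$ this shows that $W_i^*\in L^1(\nu)$ and
$$\mathbb E_\nu[W_i^*;B_i]\le C\exp(i^\vartheta)\,\mu(B_i)+2\exp(-ci^{2\vartheta/3}).$$
The right side is summable. Decomposing according to the last bad index and using (14), we get
$$\sup_{j\ge J}\mathbb E_\nu\big[W_j;\Omega_{J,j}^c\big]\le\sum_{i>J}\mathbb E_\nu[W_i^*;B_i]\longrightarrow0\qquad(J\to\infty).\tag{15}$$

**Step 2: convergence of the densities.** By (13), $X_j$ converges on $\Omega=\bigcup_J\Omega_{J,\infty}$. Put $W=\mathbf 1_\Omega\,e^{T_\infty}F(M_\infty)$.

The event that $M_j$ converges to a discontinuity of $F$ is $\nu$-null, because $M_j-a^2$ does not depend on $a$. So (14) and dominated convergence give
$$W_j\mathbf 1_{\Omega_{J,j}}\to W\mathbf 1_{\Omega_{J,\infty}}\quad\text{in }L^1(\nu)$$
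for each large $J$. Together with (15), this yields $W_j\to W$ in $L^1(\nu)$. In particular $Z_j\to Z:=\mathbb E_\nu W<\infty$.

**Step 3: $Z>0$.** Under $\mu$, the law of $M_\infty$ has full support in $\mathbb R$. Indeed, $M_j$ has support $[-c_j,\infty)$ with $c_j\to\infty$, and the independent remainder $M_\infty-M_j$ tends to zero in $L^2$.

Choose $m_0>0$ with $F>0$ on $[-2m_0,2m_0]$. By Lemma 8, $X_J$ is bounded in $L^2(\mu)$ and $\mathbb EU_J^2\lesssim\log J$. So for a suitable $C$ the events
$$H_J=\{|M_J|<m_0,\ |X_J|\le C,\ U_J\ge-\log J\}$$
satisfy $\mu(H_J)\ge c>0$ for all large $J$. On $H_J$ we have $\mathcal E_J\ge J^{-C}$, so $\nu(H_J)\ge cJ^{-C}$.

Let $j>J$. On $H_J\cap\Omega_{J,j-1}$, the vector $X_{j-1}$ is bounded by (13). Hence $\|u_{j-1}\|_2^2\lesssim|n_j|$, and Lemma 8(2) gives $S_j\le C\log j$. Since $\mathcal E_j^2=e^{2U_j-4S_j}e^{2S_j}$, Cauchy–Schwarz and Lemma 8(1) give
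$$\nu(H_J\cap\Omega_{J,j-1}\cap B_j)\le j^C\mu(B_j)^{1/2}.$$
The sum over $j>J$ decays faster than any power of $J$. So $\nu(H_J\cap\Omega_{J,\infty})>0$ for large $J$. On this event $W>0$, by (13).

**Step 4: the limit measure.** Put $d\rho=Z^{-1}W\,d\nu$. The total variation distance between the laws of $u_j$ under $\rho_j$ and under $\rho$ tends to zero.

On $\Omega$, for large $j$, the function $u_{2j}-u_j$ has frequencies of size $\asymp|n_j|$ and sup norm $\lesssim|n_j|^{\gamma'}$. Summing dyadically, $u_j\to u$ in $\mathcal C^{-\gamma}$ on $\Omega$. Both $\rho$ and $\mu$ give $\Omega$ full measure, and $u-u_j$ has the same law under $\rho_j$ as under $\mu$. Hence $\rho_j\to\rho$ weakly on $\mathcal C^{-\gamma}$. The limit does not depend on $\gamma$, since $W=\lim W_j$.

In the Hartree model $\nu=\mu$, so $\rho\ll\mu$ and the convergence is in total variation.

In the cubic model $S_j\to\infty$ in $\mu$-probability. Lemma 8(1) with $t=\frac12$ gives $\mathbb E[\mathcal E_j^{1/2};S_j\ge y]\le e^{-y/4}$. Thus the martingale $\mathcal E_j$ tends to zero $\mu$-almost surely. So $\nu\perp\mu$, and therefore $\rho\perp\mu$. ∎

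## 6. Proof of Theorem 1(b) and (c)

Let $\Lambda$ be the ball or cube of radius $N$.

**Proposition 9.** *There are $c_0,C>0$ such that, for large $N$ and $N^{1/3}\le\lambda\le c_0N$,*
$$\log Z_N\ge\frac{\theta-q}3\lambda^3+\kappa(\theta)\lambda^2-C\Big(\lambda^{3/2}\log\lambda+\frac{\lambda^4}N\Big).$$

*Proof.* With a large constant $C_1$, put
$$m=m_\lambda+\delta_\Lambda(\lambda)-C_1\lambda^{-1/2}=\theta\lambda+O(1+\lambda^2/N).$$
If $c_0$ is small, then $m\asymp\lambda$.

Let $f=\chi Q_{m/q}$, where $\chi$ is a smooth cutoff supported in the unit ball and equal to $1$ near the origin. Since $Q$ is Schwartz, (5) and (8) give $\|f\|_2^2=m+O(\lambda^{-10})$ and
$$\mathcal V(f)-\tfrac12\|f\|_\lambda^2=\frac{m^3}{6q^2}-\frac{\lambda^2m}2-\beta(K_0+1)m^2+O(\lambda).$$
For every $m\ge0$, the first two terms on the right add up to at least $-q\lambda^3/3$.

Let $h$ be the projection of $f$ to $E_\Lambda$, multiplied by the positive constant that makes $\|h\|_2^2=m$. Then $\|h-f\|_\lambda\lesssim\lambda^{5/2}/N$. By Lemma 5 and polarization, $\mathcal V$ has Lipschitz constant $O(\lambda^{3/2})$ on balls $\{\|\cdot\|_\lambda\lesssim\lambda^{3/2}\}$. Hence
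$$\mathcal V(h)-\tfrac12\|h\|_\lambda^2\ge-\tfrac q3\lambda^3-\beta(K_0+1)\theta^2\lambda^2-C(\lambda+\lambda^4/N).\tag{16}$$

By (3) and the shift $u=\phi+h$,
$$e^{\alpha_N}Z_N=e^{\Gamma_\Lambda}\,\mathbb E_{\mu_\lambda}\Big[e^{V(\phi+h)-\langle\phi,h\rangle_\lambda-\frac12\|h\|_\lambda^2}\;e^{\frac\omega2M(\phi+h)}F\big(M(\phi+h)\big)\Big].\tag{17}$$
We restrict the expectation to the intersection of three events.

*Mass.* The variable $M(\phi+h)$ has mean $m_\lambda-C_1\lambda^{-1/2}$. Its variance is at most
$$2\sum_n(\lambda^2+|n|^2)^{-2}+4m\lambda^{-2}\le C/\lambda,$$
with $C$ independent of $C_1$. For large $C_1$ it lies in $[m_\lambda-2C_1\lambda^{-1/2},m_\lambda]$ with probability at least $0.9$. On that interval $\frac\omega2M+\log F(M)\ge\Psi-C\lambda^{3/2}$.

*Linear term.* With probability at least $0.9$, $|\langle\phi,h\rangle_\lambda|\le C\lambda^{3/2}$.

*Interaction.* With probability at least $0.8$,
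$$V(\phi+h)\ge\mathcal V(h)-C\lambda^{3/2}\log\lambda.$$
In the cubic model this is (12). In the Hartree model put $\psi=(1-\Delta)^{-1}(h^2-\int h^2)$, so that $\|\psi\|_{H^1}\lesssim\lambda^{3/2}$. Expanding the square,
$$V(\phi+h)\ge\mathcal V(h)+4\beta\int\psi h\phi+2\beta\int\psi(\phi^2-c').$$
The last integral is $O(\lambda^{3/2}\log\lambda)$ on $\mathcal G$. The preceding one is a centred Gaussian with standard deviation at most $\lambda^{-1}\|\psi\|_6\|h\|_3\lesssim\lambda^{3/2}$.

The intersection has probability at least $0.6$. So (17) gives
$$\log Z_N\ge\Gamma_\Lambda+\Psi+\mathcal V(h)-\tfrac12\|h\|_\lambda^2-C\lambda^{3/2}\log\lambda-\alpha_N.$$
Now insert (4), (6), (16), $\Gamma_\Lambda=\Gamma_{\mathbb Z^3}+O(\lambda^4/N)$ and $\alpha_N\lesssim\log\lambda$. ∎

*Proof of (c).* Here $\theta=q$ and $\kappa(\theta)>0$. Take $\lambda=c\sqrt N$ with $c$ small. ∎

*Proof of (b).* Here $\theta>q$. Taking $\lambda=cN$ with $c$ small gives $\log Z_N\gtrsim N^3$.

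Put $x=\|u_N\|_2^2=M_N+c_N$. Using $c_N\lesssim N$ and $L^{6/5}\subset H^{-1}$,
$$V\lesssim x\|u_N\|_\infty+Nx^{1/2}\quad\text{(cubic)},\qquad V\lesssim x^{5/3}\|u_N\|_\infty^{2/3}\quad\text{(Hartree)}.\tag{18}$$
Since $\|u_N\|_\infty\lesssim N^{3/2}x^{1/2}$, both bounds give $V\lesssim N^3+Nx^2$. Recall that $F(m)\le Ce^{-c|m|^3}$. Hence $e^VF(M_N)\le e^{CN^3}$ everywhere, which proves $\log Z_N\asymp N^3$. Also $e^VF(M_N)\le1$ when $x\ge C'N$, for a large constant $C'$.

Since $F$ is bounded and $\log Z_N\gtrsim N^3$, there is $c>0$ with
$$\rho_N\big(x\le C'N,\ V\ge cN^3\big)\to1.$$
On this event, (18) gives $\|u_N\|_\infty\gtrsim N^2$, and hence $\|u_N\|_{\mathcal C^{-\gamma}}\gtrsim N^{2-\gamma}$.

The remainder $u-u_N$ has the same law under $\rho_N$ as under $\mu$, so it is bounded in probability in $\mathcal C^{-\gamma}$ for $\gamma>\frac12$. Thus $\|u\|_{\mathcal C^{-\gamma}}\to\infty$ in $\rho_N$-probability for $\frac12<\gamma<2$, and no subsequence converges weakly. ∎
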